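# Minimax Adaptive Rates for Image Denoising in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the denoising of an image with $n$ pixels and $s$ jumps, a jump being a nonzero entry of the mixed discrete derivative. A sum of $s/4$ overlapping rectangles is an example. The minimax mean squared error is of order $\sigma^2 s\log(en/s)/n$. We show that, unless NP = RP, every polynomial-time estimator that returns at most $s$ jumps misses this rate by a power of $n$.

We then construct a convex program that attains the rate. It satisfies an $\ell_0$ oracle inequality with leading constant one. Nothing is assumed about the number, locations, signs or sizes of the jumps, and the tuning depends only on the noise level. The same estimator attains the minimax rate $n^{-2/3}\log n$ over images of bounded Hardy–Krause variation.

Hence the statistical guarantee of best subset selection can be reached in polynomial time in this model, although best subset selection itself is intractable.

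## 1 Introduction

An image made of a few superposed rectangles has a sparse mixed derivative. Ortelli and van de Geer (2020) exploit this by penalizing the $\ell_1$-norm of that derivative, the (Vitali) total variation, and they prove that the resulting estimator adapts to the image. The ideal form of such adaptation is the inequality

$$\frac{\mathbb E\|\hat f-f^0\|_2^2}{n}\le \min_g\left\{\frac{\|g-f^0\|_2^2}{n}+C\sigma^2\,\frac{s(g)\log(en/s(g))}{n}\right\}+\frac{C\sigma^2}{n},\tag{1}$$

where $f^0$ is the true image and $s(g)$ is the number of jumps of $g$. Exhaustive search over the jump locations gives guarantees of this type (Birgé and Massart, 2001). We prove that (1) is attainable in polynomial time.

### 1.1 Review of the literature

Three families of efficient methods apply to this problem.

- **Total variation.** The mixed-derivative penalty was studied by Mammen and van de Geer (1997). Ortelli and van de Geer (2020) obtain the rate $s^{3/2}\log^2 n/n$ for jumps on a regular grid, with tuning that depends on $s$, and $s^2\log^2n/n$ with universal tuning. Their bound for other configurations deteriorates as jumps approach one another. Ortelli and van de Geer (2021) treat differences of order $k\le4$, with the factor $s^{k+1/2}$ in the plane. Fang et al. (2021) prove adaptation to a single jump for a constrained estimator. Some condition on the locations is needed: already in one dimension, optimally tuned total variation has worst-case risk at least $\sqrt{s/n}$, up to logarithms (Fan and Guan, 2018).

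- **Partitions.** Donoho (1997) and Chatterjee and Goswami (2021, 2022) bound the risk by the number of pieces in a rectangular partition. An image with $s$ jumps can have order $s^2$ pieces, since crossing edges create pieces without creating jumps. The approximate $\ell_0$ method of Fan and Guan (2018) pays for the total length of the edges.

- **Transforms.** One jump affects $O(\log^2n)$ tensor Haar coefficients. The oracle inequality of Donoho and Johnstone (1994) therefore gives $s\log^3n/n$ for thresholding. A Haar transform in one direction followed by exact segmentation in the other gives $s\log^2n/n$. We know of no better general bound for a polynomial-time estimator.

For sparse regression with a worst-case design, Zhang et al. (2014) show that efficient estimators with sparse output cannot attain the minimax prediction rate. Their result does not cover dense outputs.

### 1.2 Contributions

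- **Fast rates.** Theorem 14 proves (1) for the solution of a convex program with $O(n^{3/2})$ variables. The remainder is minimax optimal for every $4\le s\le n$. Theorem 17 gives the same rate for sums of polynomial patches of any fixed degree.

- **Hardness of sparse outputs.** Theorem 3 shows that a polynomial-time estimator returning at most $s$ jumps has risk above $\sigma^2n^{-1/2-\delta}$ for some $s\le n^\delta$, unless NP = RP.

- **Slow rates.** Theorem 19 gives the rate $n^{-2/3}\log n$ under bounded variation, with the same tuning. Fang et al. (2021) attain this rate when the variation is known. Ortelli and van de Geer (2020) obtain $n^{-5/8}\log^{3/8}n$ for the penalized estimator.

The estimator is new: these are not bounds for total variation denoising itself.

### 1.3 Technical tools

- After a Haar transform in one direction, a jump appears in up to $\log n$ one-dimensional signals, always in the same column. Fitting one value for each copy is affordable, but locating each copy separately costs a second logarithm. We charge for the location once and pass it down the Haar tree, in a way reminiscent of fractional cascading (Chazelle and Guibas, 1986).

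- This sharing couples all the segmentation problems. We relax it to a linear constraint between segmentations and distributions on a tree, which have a small description (Wainwright and Jordan, 2008). The relaxation is never rounded. The quadratic part of our penalty comes from $Q$-aggregation (Dai et al., 2012). It is also a perspective relaxation, of the kind that yields the minimax concave penalty (Zhang, 2010; Dong et al., 2015).

- The relaxation may pair the start of a segment with a different end at every node, and could use this freedom to fit the noise. The central observation is that it suffices to record the *scale* of each segment. Given the start and the scale, the best end gains only $O(\sigma^2)$. Along a branch of the tree the scale can only increase, so the whole sequence of scales costs $O(\log n)$ to encode. A code-length argument, as in Barron et al. (1999), then controls the noise.

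### 1.4 Organization of the paper

Section 2 fixes the notation. Section 3 describes the benchmark and defines the estimator. Section 4 previews the main result, and Section 5 proves a general oracle inequality. Sections 6 and 7 derive fast and slow rates from it. Section 8 concludes, and the appendices contain the remaining proofs.

## 2 Notation and definitions

### 2.1 Matrix notation

Write $[i:j]=\{i,\dots,j\}$ and $[j]=[1:j]$. Images are matrices in $\mathbb R^{n_1\times n_2}$, and $n=n_1n_2$. After a transposition we may assume $n_1\ge n_2\ge2$. Norms and inner products are entrywise, $u\otimes v=uv^T$, and $1_K$ is the indicator vector of $K$. We put $L_i=\lceil\log_2n_i\rceil$ and

$$\omega(s)=s\log(en/s),\qquad \omega(0)=0 .$$

The function $\omega$ increases on $[0,n]$ and $\omega(s)/s$ decreases. Hence $\omega(s')\le4\omega(s)$ whenever $s,s'\le n$ and $s'\le4s$.

### 2.2 Jumps and total variation

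Let $\psi^{a,b}=1_{[a:n_1]}\otimes1_{[b:n_2]}$. Every image has a unique expansion $f=\sum_{a,b}\beta_{a,b}(f)\psi^{a,b}$, with

$$\beta_{a,b}(f)=f(a,b)-f(a-1,b)-f(a,b-1)+f(a-1,b-1)$$

and the convention that $f$ vanishes on row $0$ and column $0$.

**Definition 1 (Jumps and variation).** A *jump* of $f$ is a pair $(a,b)$ with $\beta_{a,b}(f)\ne0$, and $s(f)$ is the number of jumps. The *Hardy–Krause variation* is $V(f)=\sum_{(a,b)\ne(1,1)}|\beta_{a,b}(f)|$. We write $\Delta f=(\beta_{a,b}(f))_{a,b\ge2}$ and $\mathrm{TV}(f)=\|\Delta f\|_1$.

Let $\Pi$ be the orthogonal projection onto the matrices with zero row and column sums. The *interaction terms* of $f$ are $\tilde f=\Pi f$. The matrix $\Pi\psi^{a,b}$ is zero if $a=1$ or $b=1$. Otherwise it is a combination of $\psi^{a,b},\psi^{a,1},\psi^{1,b},\psi^{1,1}$ with coefficients in $[-1,1]$. Therefore

$$s(\tilde f)\le4\|\Delta f\|_0,\qquad V(\tilde f)\le3\,\mathrm{TV}(f).\tag{2}$$

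### 2.3 The Haar tree

To *halve* an interval $I$ with $|I|\ge2$ is to split it into a left part of size $\lceil|I|/2\rceil$ and a right part.

**Definition 2 (Haar tree and profiles).** The tree $\mathcal T$ consists of $[n_1]$, all intervals of size at least two obtained from it by repeated halving, and an extra root $o$. As a set, $o$ equals $[n_1]$, and its only child is the node $[n_1]$. The parent of $I$ is $p(I)$.

Let $h_o$ be the constant unit vector. For $I\ne o$, let $h_I$ be a unit vector supported on $I$, constant on each half, with sum zero. The *profile* of $f$ at $I$ is $f_I=f^Th_I\in\mathbb R^{n_2}$.

The $h_I$ form an orthonormal basis of $\mathbb R^{n_1}$. The root has depth $0$. At depth $t\ge1$ there are at most $2^{t-1}$ nodes. They are disjoint, have size at most $2^{2-t}n_1$, and exist only if $2^{t-1}<n_1$. Since $\langle h_I,1_{[a:n_1]}\rangle=0$ for $a\notin I$,

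$$f_I=\sum_{a\in I}\sum_{b}\beta_{a,b}(f)\,\langle h_I,1_{[a:n_1]}\rangle\,1_{[b:n_2]},\qquad|\langle h_I,1_{[a:n_1]}\rangle|\le\sqrt{|I|}.\tag{3}$$

## 3 Preliminaries

We observe $Y=f^0+\epsilon$, where $\epsilon$ has independent $N(0,\sigma^2)$ entries.

### 3.1 The benchmark

The minimax squared error for a $k$-sparse Gaussian mean in $\mathbb R^n$ is at least a universal multiple of $\sigma^2\omega(k)$ (Birgé and Massart, 2001; Rigollet and Tsybakov, 2011). An image with $\lfloor s/4\rfloor$ nonzero pixels has at most $s$ jumps. So, for $4\le s\le n$ and a universal $c_0>0$,

$$\inf_{\check f}\ \sup_{s(f^0)\le s}\mathbb E\|\check f-f^0\|_2^2/n\ge c_0\,\sigma^2\omega(s)/n .\tag{4}$$

Least squares over the images with at most $s$ jumps attains this order. No efficient estimator with such an output comes close.

**Theorem 3 (Sparse outputs are hard).** Let $0<\delta<1/2$. Suppose a randomized polynomial-time algorithm receives $s$, $\sigma$ and $Y$, rounded to polynomially many digits, and returns an image $\check f$ with $s(\check f)\le s$. Suppose that

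$$\mathbb E\|\check f-f^0\|_2^2/n\le\sigma^2n^{-1/2-\delta}$$

for all $n_1,n_2,\sigma$, all $s\le n^\delta$ and all $f^0$ with $s(f^0)\le s$. Then NP = RP.

*Proof.* See Appendix A.1.

### 3.2 Fractional models

**Definition 4 (Cells).** A *cell* $A$ is a pair $(I,K)$, with $I\in\mathcal T$ and $K\subseteq[n_2]$ a nonempty interval, marked as *free* or *null*. A null cell must have $\min K=1$.

Let $Q_A$ be the orthogonal projection onto $\{h_I\otimes v:\operatorname{supp}v\subseteq K\}$. Let $P_A$ be the orthogonal projection onto the span of $h_I\otimes1_K$ if $A$ is free, and $P_A=0$ if $A$ is null. Put $N_A=Q_A-P_A$. A free cell has *start* $\min K$ and *scale* $\lceil\log_2|K|\rceil$.

Thus a free cell fits a constant to part of a profile, and a null cell fits zero.

**Definition 5 (Labeling).** A *labeling* $\eta$ assigns values $\eta_I\in[0:L_2]$ to the nodes of a possibly empty set $T(\eta)\subseteq\mathcal T$. Whenever $I\in T(\eta)\setminus\{o\}$, we require $p(I)\in T(\eta)$ and $\eta_I\ge\eta_{p(I)}$. The *cost* of $\eta$ is

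$$c(\eta)=\sum_{I\in T(\eta)}\bigl(1+\eta_I-\eta_{p(I)}\bigr),\qquad\text{with }\eta_{p(o)}:=-L_2 .$$

A labeling records the nodes at which a given column starts a segment, together with the scales of those segments.

**Definition 6 (Fractional model).** A *fractional model* $(x,\pi)$ consists of weights $x_A\ge0$ on the cells and probability distributions $\pi_1,\dots,\pi_{n_2}$ on labelings, such that:

- **(M1)** for all $I$ and $k$, the weights of the cells $(I,K)$ with $k\in K$ sum to one;
- **(M2)** for all $I,b,\ell$, the free cells with node $I$, start $b$ and scale $\ell$ have total weight $\pi_b\{\eta:I\in T(\eta),\ \eta_I=\ell\}$.

Its cost is $c(\pi)=\sum_b\sum_\eta\pi_b(\eta)c(\eta)$.

Condition (M1) implies $\sum_Ax_AQ_A=\mathrm{Id}$. The oracles will be models with weights in $\{0,1\}$.

**Definition 7 (Nested family).** A *nested family* $J$ consists of sets $J_I\subseteq[n_2]$, $I\in\mathcal T$, with $J_I\subseteq J_{p(I)}$ for $I\neq o$. The set $J_I$ cuts $[n_2]$ into a possibly empty initial segment and segments $K_I(b)$ starting at the points $b\in J_I$. Let $\mathcal G_J$ be the space of images $g$ such that each $g_I$ vanishes on the initial segment and is constant on every $K_I(b)$.

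Give weight one to the null cells of the nonempty initial segments and to the free cells $(I,K_I(b))$. Let $\pi_b$ be the point mass at

$$\eta^b_I=\lceil\log_2|K_I(b)|\rceil,\qquad T(\eta^b)=\{I:b\in J_I\}.$$

This is a labeling, because $K_I(b)\supseteq K_{p(I)}(b)$. We obtain a fractional model, whose cost we denote by $c(J)$.

### 3.3 The estimator

For $\lambda>0$ define

$$\mathrm{pen}(f)=\min\Bigl\{\tfrac12\sum_Ax_A\|\theta_A-Q_Af\|_2^2+\lambda c(\pi)\Bigr\}.\tag{5}$$

The minimum is over fractional models $(x,\pi)$ and local fits $\theta_A\in\operatorname{range}P_A$ with $\sum_Ax_A\theta_A=f$. The first term measures the disagreement between overlapping local fits. The estimator is

$$\hat f=\arg\min_f\bigl\{\|Y-f\|_2^2/n+\mathrm{pen}(f)/n\bigr\}.$$

**Lemma 8 (Convexity and computation).** The minimum in (5) is attained, and $\Phi(f)=\mathrm{pen}(f)+\|f\|_2^2/2$ is finite and convex. The estimator $\hat f$ is unique and is a $2$-Lipschitz function of $Y$. It solves a convex program with $O(n^{3/2})$ variables. It can be computed to Euclidean accuracy $\delta$ in time polynomial in the input length and $\log(1/\delta)$.

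*Proof.* See Appendix A.2.

## 4 A taste of the main result

**Theorem 9 (Main result: a special case).** Let $f^0$ be a linear combination of the indicators of $m$ axis-parallel rectangles, $1\le m\le n$. With $\lambda=65\sigma^2$,

$$\mathbb E\|\hat f-f^0\|_2^2/n\le2100\,\sigma^2\,\frac{m\log(en/m)}{n}.$$

This follows from Theorem 14 with $g=f^0$, since $s(f^0)\le4m$. The rectangles may overlap, cross, touch the boundary or be one pixel wide, and their coefficients are arbitrary. The estimator does not know $m$. Single pixels are rectangles, so the order of the bound cannot be improved. We have not optimized the constants.

## 5 Oracle inequalities

We first reduce the analysis to the maximum of a linear function over fractional models.

**Lemma 10 (Basic inequality).** For every image $g$ and every realization of $\epsilon$,

$$\|\hat f-f^0\|_2^2\le\|g-f^0\|_2^2+\mathrm{pen}(g)+R_g(\epsilon),$$

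where

$$R_g(\epsilon)=\max_{(x,\pi)}\Bigl\{\sum_Ax_AW_A-\lambda c(\pi)\Bigr\},\qquad W_A=2\|P_A\epsilon\|_2^2-2\langle\epsilon,N_Ag\rangle-\tfrac12\|N_Ag\|_2^2 .$$

*Proof.* See Appendix B.1.

### 5.1 Bounding the increments of the empirical process

**Lemma 11 (The cost is a code length).** The sum of $5^{-c(\eta)}$ over all nonempty labelings is at most $1/(2n_2^2)$.

*Proof.* See Appendix B.2.

The next lemma says that fractional models cannot fit the noise.

**Lemma 12 (Control of the noise).** If $\lambda\ge65\sigma^2$, then for every fixed $g$,

$$\mathbb ER_g(\epsilon)\le4\sigma^2\,\#\{I:g_I\ne0\}+6\sigma^2 .$$

*Proof.* By scaling, take $\sigma=1$. The profiles $\epsilon_I$ are independent standard Gaussian vectors.

*Step 1: a maximal inequality.* Let $N_1,N_2,\dots$ be orthogonal projections with increasing ranges. The vectors $N_ig$ have orthogonal increments. Hence $\exp(-\frac12\langle\epsilon,N_ig\rangle-\frac18\|N_ig\|_2^2)$ is a martingale with mean one. By Doob's inequality, the variable

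$$U=\max\Bigl(0,\ \max_i\bigl\{-2\langle\epsilon,N_ig\rangle-\tfrac12\|N_ig\|_2^2\bigr\}\Bigr)$$

satisfies $\mathbb P(U\ge u)\le e^{-u/4}$. In particular, $\mathbb EU\le4$ and $\mathbb Ee^{U/8}\le2$.

*Step 2: null cells.* The null cells of a node $I$ have increasing projections $N_A=Q_A$. They all contain column $1$, so their weights sum to at most one. Uniformly in $x$, their contribution to $\sum_Ax_AW_A$ is at most a variable $U$ as in Step 1. The contribution is zero if $g_I=0$. This gives the first term of the bound.

*Step 3: free cells.* Fix a node $I$ and a start $b$. For a free cell $A=(I,K)$ with this start, $N_A$ projects onto the matrices $h_I\otimes v$ with $v$ supported on $K$ and of sum zero. These spaces increase with $K$, as for the recursive residuals of Brown et al. (1975). Let $U_{I,b}$ be the corresponding variable from Step 1.

Let $B_{I,b,\ell}$ be the maximum of $2\|P_A\epsilon\|_2^2$ over those of these cells that have scale $\ell$, or zero if there are none. Write $\Sigma_i$ for the partial sums of $\epsilon_I$ starting at $b$. We have $\|P_A\epsilon\|_2^2=\Sigma_{|K|}^2/|K|$ and $2^{\ell-1}<|K|\le2^\ell$. Therefore

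$$B_{I,b,\ell}\le4\cdot2^{-\ell}\max_{i\le2^\ell}\Sigma_i^2 .$$

The maximal inequality for Gaussian sums gives $\mathbb P(B_{I,b,\ell}\ge u)\le2e^{-u/8}$, so $\mathbb Ee^{B_{I,b,\ell}/16}\le3$.

Put $Z_{I,b,\ell}=U_{I,b}+B_{I,b,\ell}$. This variable depends only on $\epsilon_I$. It dominates $W_A$ for every free cell with node $I$, start $b$ and scale $\ell$. By Hölder's inequality,

$$\mathbb Ee^{Z_{I,b,\ell}/24}\le2^{1/3}3^{2/3}\le3.\tag{6}$$

*Step 4: summing over the tree.* Define

$$X_b(\eta)=\sum_{I\in T(\eta)}Z_{I,b,\eta_I}-\lambda c(\eta),$$

which is zero for the empty labeling. By (M2), every fractional model satisfies

$$\sum_{A\text{ free}}x_AW_A-\lambda c(\pi)\le\sum_b\sum_\eta\pi_b(\eta)X_b(\eta)\le\sum_b\max_\eta X_b(\eta).$$

For fixed $b$ and $\eta$, the terms of $X_b(\eta)$ belong to different nodes and are independent. Since $e^{65/24}\ge15$ and $|T(\eta)|\le c(\eta)$, inequality (6) yields

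$$\mathbb Ee^{X_b(\eta)/24}\le3^{|T(\eta)|}\,15^{-c(\eta)}\le5^{-c(\eta)} .$$

Finally, $\max_\eta X_b(\eta)\le24\sum_{\eta\text{ nonempty}}e^{X_b(\eta)/24}$. By Lemma 11, its expectation is at most $12/n_2^2$. The sum over $b$ is at most $12/n_2\le6$. ∎

### 5.2 An oracle inequality for nested families

**Theorem 13 (General oracle inequality).** Let $\lambda\ge65\sigma^2$. For every nested family $J$ and every $g\in\mathcal G_J$,

$$\mathbb E\|\hat f-f^0\|_2^2\le\|g-f^0\|_2^2+(\lambda+4\sigma^2)\,c(J)+6\sigma^2 .$$

The same holds if the noise $\epsilon$ is replaced by $\Pi\epsilon$.

*Proof.* In the model of $J$, take $\theta_A=Q_Ag$ on the cells of weight one. This shows $\mathrm{pen}(g)\le\lambda c(J)$. Moreover,

$$\#\{I:g_I\ne0\}\le\sum_I|J_I|\le c(J).$$

Now combine Lemmas 10 and 12. For the last claim, $R_g$ is a convex function of the noise and $\mathbb E[\epsilon\mid\Pi\epsilon]=\Pi\epsilon$. Jensen's inequality gives $\mathbb ER_g(\Pi\epsilon)\le\mathbb ER_g(\epsilon)$. ∎

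## 6 Adaptive rates for image denoising

### 6.1 Main result

**Theorem 14 (Minimax adaptation in polynomial time).** Let $\lambda\ge65\sigma^2$. For every image $f^0$,

$$\frac{\mathbb E\|\hat f-f^0\|_2^2}{n}\le\min_g\left\{\frac{\|g-f^0\|_2^2}{n}+8\lambda\,\frac{s(g)\log(en/s(g))}{n}\right\}+\frac{6\sigma^2}{n}.$$

Moreover, for $t>0$, with probability at least $1-e^{-t}$,

$$\|\hat f-f^0\|_2\le\bigl(\mathbb E\|\hat f-f^0\|_2^2\bigr)^{1/2}+2\sigma\sqrt{2t}.$$

With $\lambda=65\sigma^2$ this is (1). By (4), a single estimator is minimax rate optimal for all $4\le s\le n$.

Ortelli and van de Geer (2020) estimate the interaction terms, with arbitrary main effects. For that target, let $\hat{\tilde f}=\Pi\hat f(\tilde Y)$, where $\hat f(\tilde Y)$ is our estimator applied to $\tilde Y=\Pi Y$.

**Corollary 15 (Interaction terms).** If $\lambda\ge65\sigma^2$, then for every $g$,

$$\mathbb E\|\hat{\tilde f}-\tilde f^0\|_2^2/n\le\|g-\tilde f^0\|_2^2/n+32\lambda\,\omega(\|\Delta g\|_0)/n+6\sigma^2/n .$$

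### 6.2 A bound for the cost

**Lemma 16 (The cost of $s$ jumps).** Let $S\subseteq[n_1]\times[n_2]$ have $s$ elements, and put

$$J_I=\{b:(a,b)\in S\text{ for some }a\in I\}.$$

Then $J$ is a nested family and $c(J)\le7\omega(s)$.

*Proof.* Nestedness is clear, and so is the case $s=0$. Let $z=\log_2(n/s)$. We split the cost into three parts.

*The number of segments.* The nodes at depth $t\ge1$ contribute at most $\min(s,2^{t-1}n_2)$ to $\sum_I|J_I|$. The depths with $2^{t-1}n_2\le s$ contribute at most $2s$ in total. The other depths satisfy $s/n_2<2^{t-1}<n_1$, so there are at most $1+z$ of them. Including the root,

$$\sum_I|J_I|\le s(4+z).$$

*The offset at the root.* This part equals $L_2|J_o|$. Let $s'=\min(s,n_2)\ge|J_o|$. Then $n/s'\ge n_1\ge n_2$, and $u\log_2(4n/u)$ increases on $(0,n]$. Hence

$$L_2|J_o|\le s'\log_2(4n/s')\le s(2+z).$$

*The increments of the labels.* What remains is the sum of the nonnegative increments $\eta_I^b-\eta^b_{p(I)}$, with the parent of the root now given the label $0$. The nodes containing a row $a$ form a path from the root. Let $I(a)$ be its last node. The set $T(\eta^b)$ is the union of these paths over $(a,b)\in S$, and the increments telescope along each path. So this part is at most

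$$\sum_{(a,b)\in S}\bigl\lceil\log_2|K_{I(a)}(b)|\bigr\rceil .$$

For fixed $a$, the segments in this sum are distinct segments of one node, hence disjoint. The $s$ lengths therefore add up to at most $n$. By concavity, the sum is at most $s(1+z)$.

Altogether, $c(J)\le s(7+3z)\le7s\log(en/s)$. ∎

### 6.3 Proof of Theorem 14 and Corollary 15

Let $S$ be the set of jumps of $g$, and let $J$ be as in Lemma 16. By (3), $g\in\mathcal G_J$. Theorem 13 and the inequality $7(\lambda+4\sigma^2)\le8\lambda$ give the bound in expectation.

By Lemma 8, $\|\hat f-f^0\|_2$ is $2$-Lipschitz in $\epsilon$. Gaussian concentration then gives the deviation bound, as in Bellec and Tsybakov (2017).

For the corollary, apply the same argument to $\tilde Y=\tilde f^0+\Pi\epsilon$, with $\tilde g$ in place of $g$. Use (2) and the fact that $\Pi$ is a contraction fixing $\tilde f^0$. ∎

### 6.4 Higher-order differences

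Fix $r\ge0$. Let $\mathrm{Pol}(K)$ be the space of vectors supported on $K$ that agree there with a polynomial of degree at most $r$. Put $\mathcal W_o=\mathrm{Pol}([n_1])$. For $I\ne o$ with halves $I^-$ and $I^+$, let $\mathcal W_I$ be the orthogonal complement of $\mathrm{Pol}(I)$ in $\mathrm{Pol}(I^-)\oplus\mathrm{Pol}(I^+)$. These are the multiwavelet spaces of Alpert (1993).

In Definition 4, let $Q_A$ project onto $\mathcal W_I\otimes\mathbb R^K$. For free cells, let $P_A$ project onto $\mathcal W_I\otimes\mathrm{Pol}(K)$. Call the resulting estimator $\hat f^{(r)}$.

**Theorem 17 (Sums of polynomial patches).** The estimator $\hat f^{(r)}$ is computable in polynomial time, and there is a constant $C_r$ with the following property. Let $\lambda\ge C_r\sigma^2$ and

$$g(j,k)=\sum_{(a,b)\in S}q_{a,b}(j,k)\,\psi^{a,b}(j,k),$$

where the $q_{a,b}$ are polynomials of degree at most $r$ in each variable. Then

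$$\mathbb E\|\hat f^{(r)}-f^0\|_2^2/n\le\|g-f^0\|_2^2/n+8\lambda\,\omega(|S|)/n+C_r\sigma^2/n .$$

*Proof.* See Appendix C.

The atoms of Vitali trend filtering of order $r+1$ in the plane (Ortelli and van de Geer, 2021) have this form.

## 7 Slow rates for image denoising

We construct a second oracle by adaptive halving, following the idea of Birman and Solomjak (1967).

**Lemma 18 (The cost of bounded variation).** Let $f$ be an image and $\rho=(nV(f)^2/\sigma^2)^{1/3}$. There are a nested family $J$ and $g\in\mathcal G_J$ with

$$\|g-f\|_2^2\le\bigl(44\rho(L_1+1)+3\bigr)\sigma^2,\qquad c(J)\le(66\rho+2)(L_1+1).$$

*Proof.* See Appendix D.

**Theorem 19 (Slow rates).** Let $\lambda\ge65\sigma^2$ and $V(f^0)\le V$. Then

$$\mathbb E\|\hat f-f^0\|_2^2/n\le\frac{\lambda}{\sigma^2}\left(71\Bigl(\frac{\sigma^2V}{n}\Bigr)^{2/3}+\frac{3\sigma^2}{n}\right)\log_2(2n).$$

If $3\,\mathrm{TV}(f^0)\le V$, the same bound holds for $\mathbb E\|\hat{\tilde f}-\tilde f^0\|_2^2/n$.

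*Proof.* Insert Lemma 18 into Theorem 13, and use $\sigma^2\le\lambda/65$ and $L_1+1\le\log_2(2n)$. For the interaction terms, use (2) and the last claim of Theorem 13. ∎

**Remark 20 (Optimality).** Let $n_1\asymp n_2$, fix $V$ and $\sigma$, and let $n$ be large. Fang et al. (2021, Theorem 4.6, case $d=2$) show that the minimax risk over $\{V(f^0)\le V\}$ is at least a constant times $(\sigma^2V/n)^{2/3}\log(V\sqrt n/\sigma)$. With $\lambda=65\sigma^2$, Theorem 19 matches this bound, including the logarithm, without knowledge of $V$.

## 8 Conclusion

For images with a sparse mixed derivative, polynomial time costs only a constant factor in minimax risk. One estimator, tuned by the noise level, achieves both the optimal fast rate and the optimal slow rate. Its output need not be sparse, and Theorem 3 shows that it cannot be required to have at most $s$ jumps.

We have not settled whether an output with $O(s)$ jumps is possible, or whether near-linear time suffices. The argument is also specific to two dimensions. It can afford the one logarithm produced by one Haar transform, whereas a three-dimensional array would need two transforms. Whether sums of overlapping boxes can then be denoised efficiently at the exact minimax rate remains open.

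## Appendix A. Proofs of Section 3

### A.1 Proof of Theorem 3

An instance of 3-Partition consists of $m=3q$ positive integers $w_i\in(w/4,w/2)$ with sum $qw$, where $w$ is an integer. It asks for a map $\gamma:[m]\to[q]$ such that $\sum_{\gamma(i)=k}w_i=w$ for every $k$. The problem is NP-complete even when the numbers are written in unary (Garey and Johnson, 1979). Set

$$\tau=\frac1{2m+2},\qquad\sigma=2mqw,\qquad M=\bigl\lceil(8\sigma^2/\tau^2)^{1/(2\delta)}\bigr\rceil,$$

and let $n_1=m+M$ and $n_2=q+M$. Then $M$ is polynomially bounded, $M^2\le n\le4M^2$, and $m\le n^\delta$. From the instance we can compute the image

$$F(j,k)=\begin{cases}w_1+\dots+w_{\min(j,m)},&k>q,\\ kw,&j>m,\ k\le q,\\0,&j\le m,\ k\le q.\end{cases}$$

Suppose that a solution $\gamma$ exists, and let $f^0=\sum_iw_i\psi^{i,\gamma(i)}$. This image has $m$ jumps and equals $F$ outside $[m]\times[q]$. Inside that block its entries lie in $[0,qw]$, so $\|f^0-F\|_2\le\sigma/2$. By Pinsker's inequality, the laws of $F+\epsilon$ and $f^0+\epsilon$ are within total variation distance $1/4$.

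We claim that any $g$ with $s(g)\le m$ and $\|g-f^0\|_2^2<M\tau^2$ reveals a solution. There are a column $k^*>q$ and a row $j^*>m$ on which $|g-F|<\tau$ everywhere. For $i\le m$, the sum

$$\sum_{b\le k^*}\beta_{i,b}(g)=g(i,k^*)-g(i-1,k^*)$$

is within $2\tau$ of $w_i$, hence nonzero. So $g$ has exactly one jump $(i,\gamma'(i))$ in each row $i\le m$, and no other jumps. The size of that jump is within $2\tau$ of $w_i$.

For $k\le q$, the jumps in column $k$ sum to $g(j^*,k)-g(j^*,k-1)$, which is within $2\tau$ of $w$. Therefore

$$\Bigl|\sum_{\gamma'(i)=k}w_i-w\Bigr|<2\tau(m+1)=1 .$$

The left side is an integer, so it vanishes. These $q$ groups have total weight $qw$, so they contain all the items. This proves the claim.

On the input $f^0+\epsilon$ with $s=m$, Markov's inequality gives

$$\mathbb P\bigl(\|\check f-f^0\|_2^2\ge M\tau^2\bigr)\le\frac{\sigma^2n^{1/2-\delta}}{M\tau^2}\le\frac{2\sigma^2}{\tau^2M^{2\delta}}\le\frac14 .$$

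We can sample the rounded version of $F+\epsilon$ in polynomial time, to within total variation distance $1/8$. Run the algorithm on this sample, and accept if the jumps of its output give a solution. Solvable instances are accepted with probability at least $3/8$, and other instances are never accepted. Thus 3-Partition is in RP. ∎

### A.2 Proof of Lemma 8

If $f=\sum_Ax_A\theta_A$, then $\sum_Ax_AQ_A=\mathrm{Id}$ gives, for every $g$,

$$\sum_Ax_A\|\theta_A-Q_Ag\|_2^2=\sum_Ax_A\|\theta_A\|_2^2-2\langle f,g\rangle+\|g\|_2^2 .\tag{7}$$

Taking $g=f$ and $u_A=x_A\theta_A$, we find

$$\Phi(f)=\min\Bigl\{\sum_A\frac{\|u_A\|_2^2}{2x_A}+\lambda c(\pi):\ u_A\in\operatorname{range}P_A,\ \sum_Au_A=f\Bigr\}.$$

Here a term with $x_A=0$ is zero if $u_A=0$ and infinite otherwise. The objective is jointly convex and lower semicontinuous. It is coercive in $u$ because $x_A\le1$, and the fractional models form a polytope. The family $J_I\equiv[n_2]$ represents every $f$. So the minimum is finite and attained, and $\Phi$ is convex.

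Next,

$$\|Y-f\|_2^2+\mathrm{pen}(f)=\tfrac12\|f-2Y\|_2^2+\Phi(f)-\|Y\|_2^2 .\tag{8}$$

Thus $\hat f$ is the proximal map of $\Phi$ evaluated at $2Y$. It is unique and $2$-Lipschitz in $Y$.

Give the symbol $*$ to the nodes outside $T(\eta)$. Both (M2) and the cost depend on $\pi_b$ only through the law of $\eta_o$ and the laws of the pairs $(\eta_{p(I)},\eta_I)$, and they do so linearly. Conversely, take probability tables on admissible pairs whose marginals agree. Sampling from the root downwards produces a distribution on labelings with these tables. We may therefore replace $\pi$ by the tables. This leaves $O(n_1n_2^2+nL_2^2)=O(n^{3/2})$ variables and polynomially many linear constraints.

The convex conjugate of $\Phi$ is

$$\Phi^*(y)=\max_{(x,\pi)}\Bigl\{\tfrac12\sum_Ax_A\|P_Ay\|_2^2-\lambda c(\pi)\Bigr\}.$$

This is a linear program of polynomial size, with rational data when $y$ and $\lambda$ are rational. An optimal $x$ gives the subgradient $\sum_Ax_AP_Ay$.

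By Moreau's identity, $\hat f=2Y-y^*$, where $y^*$ minimizes the strongly convex function $\frac12\|y-2Y\|_2^2+\Phi^*(y)$. Since $\Phi^*$ is even, its proximal map fixes $0$, and so $\|y^*\|_2\le2\|Y\|_2$. The ellipsoid method (Grötschel et al., 1988) finds a point with objective value within $\delta^2/2$ of the minimum in polynomial time. Such a point is within $\delta$ of $y^*$. ∎

## Appendix B. Proofs of Section 5

### B.1 Proof of Lemma 10

By the strong convexity in (8), the criterion at $g$ exceeds the criterion at $\hat f$ by at least $\frac12\|\hat f-g\|_2^2$. Substituting $Y=f^0+\epsilon$ gives

$$\|\hat f-f^0\|_2^2\le\|g-f^0\|_2^2+\mathrm{pen}(g)+\Bigl[2\langle\epsilon,\hat f-g\rangle-\mathrm{pen}(\hat f)-\tfrac12\|\hat f-g\|_2^2\Bigr].$$

Let $(x,\pi,\theta)$ attain (5) at $\hat f$. Then $\hat f-g=\sum_Ax_A(\theta_A-Q_Ag)$. Using (7) once with $g$ and once with $\hat f$, we get

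$$\mathrm{pen}(\hat f)+\tfrac12\|\hat f-g\|_2^2=\tfrac12\sum_Ax_A\|\theta_A-Q_Ag\|_2^2+\lambda c(\pi).$$

The bracket therefore equals

$$\sum_Ax_A\Bigl(2\langle\epsilon,\theta_A-Q_Ag\rangle-\tfrac12\|\theta_A-Q_Ag\|_2^2\Bigr)-\lambda c(\pi).$$

Write $\theta_A-Q_Ag=v_A-N_Ag$, where $v_A\in\operatorname{range}P_A$ is orthogonal to $N_Ag$. Since $2\langle\epsilon,v_A\rangle-\frac12\|v_A\|_2^2\le2\|P_A\epsilon\|_2^2$, the term in parentheses is at most $W_A$. ∎

### B.2 Proof of Lemma 11

Fix $I\ne o$ and a label for its parent. Let $G_I$ be the sum of $5^{-\text{cost}}$ over all continuations of the labeling to the subtree at $I$ in which $I$ is labeled. Only the cost incurred in that subtree is counted.

We show by induction from the leaves that $G_I\le1$, whatever the label of the parent. An increment $i\ge0$ at $I$ costs $1+i$. Each of the at most two children is either unlabeled or labeled, and so contributes a factor of at most $1+1$. Hence

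$$G_I\le4\sum_{i\ge0}5^{-1-i}=1 .$$

The root has one child. The sum in the lemma is thus at most

$$2\sum_{\ell\ge0}5^{-1-\ell-L_2}=\tfrac12\,5^{-L_2}\le\frac1{2n_2^2}.\qquad∎$$

## Appendix C. Proof of Theorem 17

The spaces $\mathcal W_I$ have dimension at most $r+1$ and decompose $\mathbb R^{n_1}$ orthogonally. So (M1) still gives $\sum_Ax_AQ_A=\mathrm{Id}$, and free cells with $|K|=1$ still have $P_A=Q_A$. The proofs of Lemmas 8 and 10 apply unchanged.

If $a\notin I$, a polynomial multiple of $1_{[a:n_1]}$ is a polynomial on $I$, and is orthogonal to $\mathcal W_I$. Let $J$ be the family of Lemma 16. It follows that $Q_Ag\in\operatorname{range}P_A$ for every cell of weight one in the model of $J$. Hence $\mathrm{pen}(g)\le\lambda c(J)\le7\lambda\omega(|S|)$. Also, the component of $g$ at $I$ vanishes if $J_I$ is empty.

In the proof of Lemma 12, the noise components in the spaces $\mathcal W_I\otimes\mathbb R^{n_2}$ are independent. For a fixed start, the ranges of the $N_A$ still increase with $K$. Only the bound on $B_{I,b,\ell}$ needs a new argument.

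Take $\sigma=1$. Fix a vector $h$ of an orthonormal basis of $\mathcal W_I$, and put $\xi=\epsilon^Th$. Let $K$ have start $b$ and scale $\ell$. If $|K|\le r$, the squared projection of $\xi$ onto $\mathrm{Pol}(K)$ is at most the sum of the first $r$ available squares $\xi_b^2,\xi_{b+1}^2,\dots$.

If $|K|>r$, let $K^+=[b:b+2^\ell-1]$, so that $|K^+|<2|K|$. There is a constant $C_r'$ such that

$$\sum_{k\in K^+}q(k)^2\le C_r'\sum_{k\in K}q(k)^2$$

for all polynomials $q$ of degree at most $r$. Indeed, the best constant comparing $[2N]$ with $[N]$ is finite for each $N>r$. It converges as $N\to\infty$, because the rescaled Gram matrices converge to those of $[0,2]$ and $[0,1]$.

Let $\phi_0,\dots,\phi_r$ be orthonormal polynomials on $K^+$. By Cauchy–Schwarz, the squared projection of $\xi$ onto $\mathrm{Pol}(K)$ is at most

$$C_r'\sum_{i=0}^r\Bigl(\sum_{k\in K}\phi_i(k)\xi_k\Bigr)^2 .$$

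The maximum over $K$ of each of these squares exceeds $u$ with probability at most $2e^{-u/2}$.

Thus $B_{I,b,\ell}$ is at most a constant times a sum of at most $(r+1)(2r+1)$ variables with this tail. By Hölder's inequality, (6) holds with $24$ replaced by some $\kappa_r\ge24$. For $\lambda\ge3\kappa_r$, Step 4 then gives $\mathbb ER_g(\epsilon)\le4c(J)+\kappa_r/4$. Together with Lemma 10, this proves the theorem with $C_r=3\kappa_r$. ∎

## Appendix D. Proof of Lemma 18

*Construction.* Let $\nu(I\times K)$ be the sum of $|\beta_{a,b}(f)|$ over $(a,b)\in I\times K$ with $(a,b)\ne(1,1)$. Let $\mathcal D$ consist of $[n_2]$ and all intervals obtained from it by repeated halving, including singletons. Call $(I,K)\in\mathcal T\times\mathcal D$ *heavy* if

$$|I|\,|K|\,\nu(I\times K)^2>\sigma^2 .$$

Call $I$ *active* if $I=o$ or $(I,[n_2])$ is heavy.

For an active $I$, start from $[n_2]$ and keep halving every interval $K$ such that $|K|\ge2$ and $(I,K)$ is heavy. Let $J_I$ be the set of left endpoints of the resulting segments. On each segment $K$, set $g_I=f_I(\min K)$. For an inactive $I$, put $J_I=\emptyset$ and $g_I=0$.

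A heavy pair stays heavy when $I$ is replaced by its parent. So $J$ is nested, and $g\in\mathcal G_J$.

*Counting heavy pairs.* Let $H_I$ be the number of heavy pairs at $I$, and $H=\sum_IH_I$. Consider the pairs with $I$ at depth $t$ and $K$ obtained by $u$ halvings, and put $m=t+u$. There are at most $2^m$ such rectangles. They are disjoint and have area at most $8n2^{-m}$. A heavy one has $\nu>\sigma(8n2^{-m})^{-1/2}$, so at most $(2\rho)^{3/2}2^{-m/2}$ of them are heavy.

The number of heavy pairs with $I$ at a given depth is therefore at most

$$\sum_{m\ge0}\min\bigl(2^m,(2\rho)^{3/2}2^{-m/2}\bigr)\le4\rho+\frac{2\rho}{1-2^{-1/2}}\le11\rho .$$

Hence $H_o\le11\rho$ and $H\le11\rho(L_1+1)$. There are at most $H+1$ active nodes, and each has $|J_I|\le H_I+1$. Thus $\sum_I|J_I|\le2H+1$.

*Approximation error.* A segment $K$ of an active node $I$ is a singleton or is not heavy. By (3), its squared error is at most $|I||K|\nu(I\times K)^2\le\sigma^2$ in the second case, and it is zero in the first.

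Now let $I$ be inactive with an active parent. There are at most $2(H+1)$ such nodes. For $I'$ in the subtree at $I$, the vectors $h_{I'}$ are supported on $I$ and have sum zero. By Bessel's inequality,

$$\sum_{I'}\|f_{I'}\|_2^2\le\sum_{k}\sum_{j\in I}\bigl(f(j,k)-f(\min I,k)\bigr)^2\le|I|\,n_2\,\nu(I\times[n_2])^2\le\sigma^2 .$$

In total, $\|g-f\|_2^2\le(4H+3)\sigma^2$, which gives the first bound.

*Cost.* At the root, $\sum_{b\in J_o}(\eta_o^b+L_2)\le2L_2(H_o+1)$.

For $I\ne o$ and $b\in J_I$, the segment $K_{p(I)}(b)$ is obtained from $K_I(b)$ by repeatedly taking left halves. Each step lowers the scale by exactly one. Each step also halves a different interval that starts at $b$ and is heavy for $p(I)$. Therefore

$$\sum_{b\in J_I}\bigl(\eta^b_I-\eta^b_{p(I)}\bigr)\le H_{p(I)} .$$

Every node has at most two children, so

$$c(J)\le(2H+1)+2H+2L_2(H_o+1)\le(66\rho+2)(L_1+1).\qquad∎$$
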